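\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pf}[1]{\langle\!\langle #1 \rangle\!\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Witt invariants of Weyl groups from involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a Weyl group and $k_0$ a field whose characteristic does not divide $2|G|$. We give a short proof of the theorem of Blanks that finitely many lifts of cohomological invariants generate the Witt invariants of $G$ over $k_0$. One formula, the transfer of a Pfister form, attaches an invariant to each conjugacy class of involutions, and these invariants form a basis. The proof uses neither the classification of root systems nor the known description of the cohomological invariants. It also shows that trace forms span the Witt invariants of every Weyl group.
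\end{abstract}

\maketitle

\section{Introduction}

A Witt invariant of a finite group $G$ attaches a Witt class of quadratic forms to every $G$-torsor over every extension of a base field $k_0$, compatibly with field extension. These invariants form a module $\Inv_{k_0}(G,W)$ over the Witt ring $W(k_0)$. An invariant with values in the $n$th power of the fundamental ideal determines a mod $2$ cohomological invariant of degree $n$, and is called a \emph{lift} of it.

Suppose that $G$ is a Weyl group and that the characteristic of $k_0$ does not divide $|G|$. The main theorem of Blanks \cite[Theorem 4.2]{Bla24} states that $\Inv_{k_0}(G,W)$ is generated by finitely many lifts of cohomological invariants. We reprove it in a stronger form, Theorem \ref{thm:main}: there is a basis $(w_\sigma)$, indexed by the conjugacy classes of involutions, which lifts a basis of the cohomological invariants. The basis is easy to describe. Twisting the $G$-set $\sigma$ by a torsor $T$ over $k$ gives an \'etale algebra $E$. Twisting the $(-1)$-eigenspaces of the elements of $\sigma$ gives a quadratic form $\langle b_1,\dots,b_d\rangle$ over $E$. Then
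\[
 w_\sigma(T)=\Tr_{E/k}\pf{b_1,\dots,b_d}.
\]

The argument in \cite{Bla24} starts from Hirsch's computation of the cohomological invariants \cite{Hir20}, which treats each irreducible type in turn and relies on the splitting principle \cite{GH22}. It then lifts Hirsch's generators and approximates a given Witt invariant one degree at a time. Serre's determination of the cohomological invariants, outlined in \cite{Ser18} for every characteristic other than $2$, also goes by cases. Both computations require special constructions for $D_{2n}$, $E_7$ and $E_8$.

Our proof uses none of these results and treats all Weyl groups at once. It has two steps. A residue argument shows that an invariant is determined by one coefficient for each class of involutions (Section \ref{sec:detect}). A character computation shows that the coefficients of the $w_\sigma$ form an invertible matrix (Section \ref{sec:main}). There is no approximation by degrees, so we also avoid a boundedness assertion of \cite{Bla24} that fails over $\QQ$ and $\RR$; see Remark \ref{rem:bounded}.

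The second step gives a determinant test for bases. In Section \ref{sec:trace} we use it to recover the generators found in \cite{Bla24} for types $G_2$, $B_n$, $C_n$ and $D_n$. We also show that trace forms span $\Inv_{k_0}(G,W)$ in every type, which answers the question in \cite[Remark 5.7]{Bla24}.

Several ideas come from earlier work, the closest being \cite{Ser18}. Indexing by involutions, taking top coefficients on subgroups generated by commuting reflections, and testing Witt invariants by character values all appear there. Lemma \ref{lem:quotient} is a relative form of Serre's ramification argument for the splitting principle \cite[\S\S 24--25]{Ser03}, which was developed in \cite{Duc11,GH22}. The expression of a Pfister form through exterior powers is standard, and is a case of \cite[Lemma 3.7]{Bla24}. Transfers of characteristic classes are a familiar tool in the cohomology of symmetric groups; see for example \cite{GSS12}. Bases of the Witt invariants were given for $S_n$ in \cite[Theorem 29.2]{Ser03} and stated for type $E_6$ in \cite[\S 6.4]{BS21}.

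\subsubsection*{Notation and conventions}
No field has characteristic $2$. We write $\Gamma_k$ for the absolute Galois group of $k$, $I(k)$ for the fundamental ideal of $W(k)$, and $H(k)=\bigoplus_n H^n(k)$ for Galois cohomology with coefficients in $\ZZ/2\ZZ$. We put $\pf{b_1,\dots,b_d}=\prod_i(1-\langle b_i\rangle)$. The identity counts as an involution. Results of \cite{Bla24} are numbered as in its arXiv version.

\section{Background}

This section states the standard facts on which the proof rests.

\subsection{Invariants}

Let $A$ be one of the ring-valued functors $W$ and $H$. For $t\in k^\times$, let $[t]\in A(k)$ denote $\pf{t}$ or $(t)$, respectively. For a finite group $G$, the set $H^1(k,G)$ classifies $G$-torsors over $k$, or equivalently continuous homomorphisms $\Gamma_k\to G$ up to conjugacy.

\begin{definition}
$\Inv_{k_0}(G,A)$ is the $A(k_0)$-algebra of natural transformations $H^1(-,G)\to A(-)$ on field extensions of $k_0$. An invariant \emph{vanishes on} a subgroup if it is zero on all torsors induced from that subgroup.
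\end{definition}

This last condition depends only on the conjugacy class of the subgroup.

A discretely valued field $K$ with uniformizer $\pi$ and residue field $\kappa$ has a residue map $\partial\colon A(K)\to A(\kappa)$, which for $A=W$ is the second residue. It factors through the completion. On $\kappa((\pi))$ it satisfies $\partial(\alpha+[\pi]\beta)=-\beta$ for $\alpha,\beta\in A(\kappa)$. We use the following facts.

\begin{enumerate}
\item[(F1)] The map $A(k)\to A(k')$ is injective if $k'/k$ is purely transcendental or purely inseparable. (In the second case all finite subextensions have odd degree.)

\item[(F2)] If $X$ is an affine space over $k$, an element of $A(k(X))$ with zero residue at every prime divisor of $X$ comes from $A(k)$. For the line see \cite[Theorem 5.3]{Mil70} and \cite[\S 9]{Ser03}. The general case follows by removing one variable at a time, using (F1) on the residue fields.

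\item[(F3)] Identify $H^1(k,(\ZZ/2\ZZ)^d)$ with $(k^\times/k^{\times2})^d$. The invariants $t\mapsto\prod_{j\in J}[t_j]$, for $J\subseteq\{1,\dots,d\}$, form an $A(k_0)$-basis of $\Inv_{k_0}((\ZZ/2\ZZ)^d,A)$ \cite[Theorem 16.4 and \S 27]{Ser03}.
\end{enumerate}

Two more facts are needed only for the statements about lifts.

\begin{enumerate}
\item[(F4)] There are natural surjective homomorphisms $e_n\colon I^n(k)\to H^n(k)$ with $e_n\pf{b_1,\dots,b_n}=(b_1)\cdots(b_n)$ \cite{Voe03,OVV07}. They respect products and residues, as one checks on Pfister forms.

\item[(F5)] For a finite separable extension $E/k$, the transfer $\Tr_{E/k}\colon W(E)\to W(k)$ maps $I^n(E)$ into $I^n(k)$ \cite{Ara75}, \cite[\S 21]{EKM08}.
\end{enumerate}

In this notation, $w\in\Inv_{k_0}(G,I^n)$ is a lift of $e_n\circ w$.

\subsection{Twisted forms and trace forms}

Let $R=\QQ$ if $k_0$ has characteristic $0$, and $R=\ZZ_{(p)}$ if it has characteristic $p$.

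\begin{definition}
A \emph{$G$-lattice} is a free $R$-module of finite rank with an action of $G$ and an invariant symmetric bilinear form that is unimodular and positive definite. A \emph{virtual $G$-lattice} is an element of the Grothendieck ring of $G$-lattices.
\end{definition}

For a $G$-lattice $M$ and $T\in H^1(k,G)$, let $q_M(T)\in W(k)$ be the class of the twist of $M\otimes_R k$ by $T$. The twist consists of the vectors of $M\otimes_R k^{\mathrm{sep}}$ fixed by $\Gamma_k$, which acts on $M$ through $T$. Twisting commutes with orthogonal sums, tensor products and exterior powers. In particular we get a ring homomorphism $x\mapsto q_x$ from virtual $G$-lattices to $\Inv_{k_0}(G,W)$.

Suppose that $M$ is an orthogonal sum $\bigoplus_{\omega\in\Omega}M_\omega$ indexed by a $G$-set $\Omega$, with $gM_\omega=M_{g\omega}$. Choose one $\omega$ in each $\Gamma_k$-orbit. Let $E_\omega$ be the fixed field of its stabilizer, and $\varphi_\omega$ the twist of $M_\omega$ over $E_\omega$. A fixed vector is determined by its components at the chosen indices, and the other components are their conjugates. Hence
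\begin{equation}\label{eq:transfer}
 q_M(T)=\sum_\omega \Tr_{E_\omega/k}(\varphi_\omega).
\end{equation}
For the permutation lattice $R[\Omega]$, with orthonormal basis $\Omega$, this is the trace form of the \'etale algebra $\prod E_\omega$. We denote that invariant by $q_\Omega$ and call it the \emph{trace form} of $\Omega$.

\subsection{Weyl groups}\label{subsec:weyl}

From now on $G$ is a Weyl group, that is, a finite group generated by reflections of a positive definite rational quadratic space $V$. We allow $V^G\neq0$, so that a subgroup generated by reflections is again a Weyl group. Except in Theorem \ref{thm:G2}, we assume that $\operatorname{char}(k_0)$ does not divide $|G|$.

There is a $G$-lattice $L$ whose rational representation is $V$. Take the $R$-span of a reduced root system for $G$, scaled so that the short roots of each component have squared length $2$, and add a trivial lattice for $V^G$. The Gram determinant of the simple roots is the index of connection times a product of $2$'s and $3$'s. That index divides $|G|$ \cite[VI.2.4, Proposition 7]{Bou68}, and a factor $3$ occurs only if $G$ contains a rotation of order $6$. So $L$ is unimodular.

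Put $V_k=L\otimes_R k$. For $g\in G$, averaging over $\langle g\rangle$ is an idempotent on $L$, so
\begin{equation}\label{eq:fixed}
 \dim_k V_k^g=\dim_\QQ V^g.
\end{equation}
By Chevalley's theorem, if $N\subseteq G$ is generated by reflections, then $k[V_k]^N$ is a graded polynomial algebra \cite[V.5.3, Theorem 3]{Bou68}.

A \emph{parabolic} subgroup is the pointwise stabilizer of a subset of $V$. Parabolic subgroups are generated by reflections, and every set of simple reflections generates one \cite[V.3.3]{Bou68}. The centralizer $Z(s)$ of a reflection $s$ is the product of $\langle s\rangle$ and the stabilizer of a root of $s$. So it too is generated by reflections.

For an involution $u$, let $V_u^-$ be its $(-1)$-eigenspace. This subspace determines $u$, and its dimension $d(u)$ is the \emph{degree} of $u$. Let $\Sigma$ be the set of conjugacy classes of involutions.

A \emph{frame} is a set $F$ of commuting reflections. Their roots are orthogonal. Thus $\langle F\rangle\cong(\ZZ/2\ZZ)^F$, and $u_F=\prod_{s\in F}s$ is an involution of degree $|F|$ with the same fixed space as $\langle F\rangle$. Every involution $u$ is of the form $u_F$ \cite[Proposition 2.5]{Ser22}. Indeed, if $u\ne1$, then the pointwise stabilizer of $V^u$ contains a reflection $s$, and one applies induction to $us$, whose degree is $d(u)-1$.

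\section{Detecting invariants}\label{sec:detect}

Throughout this section $a\in\Inv_{k_0}(G,A)$, where $A$ is $W$ or $H$. We show that $a$ is determined by $|\Sigma|$ elements of $A(k_0)$.

\subsection{Passing to a quotient group}

The following lemma is the only geometric step in the proof of the main theorem.

\begin{lemma}\label{lem:quotient}
Let $N$ be a normal subgroup of $G$ generated by reflections. Suppose that $a$ vanishes on $Z(s)$ for every reflection $s\in N$. If $T_1,T_2\in H^1(k,G)$ have the same image $S$ in $H^1(k,G/N)$, then $a(T_1)=a(T_2)$.
\end{lemma}

\begin{proof}
By (F1) we may assume that $k$ is perfect. View $S$ and $V_k$ as $k$-schemes, let $G$ act diagonally on $Y=S\times V_k$, and put $X=Y/G$. The action is generically free, so the generic fibre of $Y\to X$ is a $G$-torsor $T$.

First, $X$ is an affine space. Let $\mathfrak m$ be the ideal of positive degree elements in the polynomial algebra $k[V_k]^N$, and let $U$ be a graded $G$-stable complement of $\mathfrak m^2$ in $\mathfrak m$. Then $k[V_k]^N=\Sym U$, so $V_k/N$ is a linear representation of $G/N$. Its twist by $S$ is $X$, which is a vector space by Hilbert's Theorem 90.

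Next, $a(T)$ has zero residue at each prime divisor $D$ of $X$. Since $k$ is perfect, the completion of $k(X)$ at $D$ is $k$-isomorphic to $\kappa((\pi))$, where $\kappa=k(D)$. Choose a prime divisor of $Y$ above $D$.

If its inertia group is trivial, then $T$ is extended from $\kappa$ over the completion. The same then holds for $a(T)$, so the residue is zero.

Otherwise, a nontrivial element of the inertia group fixes a hypersurface of $Y$ pointwise. It lies in $N$, because $G/N$ acts freely on $S$, and it is a reflection by \eqref{eq:fixed}. A product of two reflections is never a reflection, so the inertia group is $\{1,s\}$ for a reflection $s\in N$. The decomposition group normalizes it and hence lies in $Z(s)$. Over the completion, therefore, $T$ is induced from $Z(s)$ and $a(T)$ is zero.

By (F2), $a(T)$ comes from some $b\in A(k)$. Now $X_i=(T_i\times V_k)/G$ is also an affine space. The equivariant map $T_i\to S$ induces a dominant map $X_i\to X$. The $G$-torsor $T_i\times V_k\to X_i$ maps equivariantly to both $Y$ and $T_i$, so $T$ and $T_i$ become isomorphic over $k(X_i)$. By (F1), $a(T_i)=b$ for $i=1,2$.
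\end{proof}

\begin{lemma}\label{lem:one}
If $a$ vanishes on every proper parabolic subgroup, and on $Z(s)$ for one reflection $s$, then $a=0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a system of simple reflections, and let $\Delta'$ consist of those not conjugate to $s$. Every reflection is conjugate to a simple one, so $P=\langle\Delta'\rangle$ is a proper parabolic subgroup.

The product of two nonconjugate reflections has even order. The Coxeter presentation therefore gives a retraction $\rho\colon G\to P$ that kills $\Delta\setminus\Delta'$. Its kernel $N$ is generated by the conjugates of $s$. Any other reflection is conjugate to an element of $\Delta'$, and so lies outside $N$. Thus Lemma \ref{lem:quotient} applies to $N$. Since $\rho(g)\equiv g$ modulo $N$, we get $a(T)=a(\rho_*T)=0$ for every $T$.
\end{proof}

\subsection{One coefficient for each involution}

By (F3), the restriction of $a$ to the group generated by a frame $F$ has a unique expansion
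\begin{equation}\label{eq:expand}
 (t_s)_{s\in F}\longmapsto\sum_{J\subseteq F}c_J(a)\prod_{s\in J}[t_s],
 \qquad c_J(a)\in A(k_0).
\end{equation}
Setting $t_s=1$ for $s\notin J$ shows that $c_J(a)$ does not depend on $F$. It is also unchanged when $J$ is replaced by a conjugate.

\begin{proposition}\label{prop:detect}
Suppose that every involution of $G$ equals $u_F$ for some frame $F$ with $c_F(a)=0$. Then $a=0$.
\end{proposition}

\begin{proof}
We use induction on $|G|$. A parabolic subgroup that contains $u_F$ contains $F$. So the hypothesis passes to parabolic subgroups, and $a$ vanishes on the proper ones.

Let $n$ be the codimension of $V^G$. A frame $J$ with $|J|<n$ lies in a proper parabolic subgroup, so $c_J(a)=0$. There is at most one involution of degree $n$. Using the hypothesis for this involution if it exists, choose a frame $F$ of maximal size with $c_F(a)=0$. By \eqref{eq:expand}, $a$ vanishes on $\langle F\rangle$.

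If $F$ is central in $G$, then by maximality it contains every reflection. In that case $G=\langle F\rangle$ and we are done. Otherwise choose a noncentral $s\in F$. The smaller Weyl group $Z(s)$ satisfies the hypothesis: in degree less than $n$ any frame will do, and in degree $n$ we use $F$. So $a$ vanishes on $Z(s)$, and Lemma \ref{lem:one} gives $a=0$.
\end{proof}

For each $\tau\in\Sigma$, fix a frame $F_\tau$ whose product lies in $\tau$, and write $c_\tau=c_{F_\tau}$.

\begin{corollary}\label{cor:basis}
A family $(a_\sigma)_{\sigma\in\Sigma}$ in $\Inv_{k_0}(G,A)$ is a basis if the matrix $(c_\tau(a_\sigma))$ is invertible over $A(k_0)$.
\end{corollary}

\begin{proof}
The linear map $(c_\tau)\colon\Inv_{k_0}(G,A)\to A(k_0)^\Sigma$ is injective by Proposition \ref{prop:detect}, and it carries the family to a basis.
\end{proof}

\section{The Witt invariants of Weyl groups via involutions}\label{sec:main}

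For invariants that come from lattices, the condition of Corollary \ref{cor:basis} can be checked on characters. For a class function $\chi$ and a frame $F$, put
\[
 m_F(\chi)=2^{-|F|}\sum_{J\subseteq F}(-1)^{|F\setminus J|}\chi(u_J).
\]

\begin{proposition}\label{prop:test}
\leavevmode
\begin{enumerate}[(a)]
\item If $x$ is a virtual $G$-lattice with character $\chi$, then $m_F(\chi)$ is an integer and $c_F(q_x)-m_F(\chi)$ is nilpotent in $W(k_0)$.
\item Let $(x_\sigma)_{\sigma\in\Sigma}$ be virtual $G$-lattices whose characters $\chi_\sigma$ satisfy
\[
 \det\big(\chi_\sigma(\tau)\big)_{\sigma,\tau\in\Sigma}=\pm\prod_{\tau\in\Sigma}2^{d(\tau)}.
\]
Then the $q_{x_\sigma}$ form a basis of $\Inv_{k_0}(G,W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume that $x$ is a lattice $M$. It is the orthogonal sum of the eigenlattices $M_J$, for $J\subseteq F$, on which the reflections in $J$ act by $-1$ and those in $F\setminus J$ act by $1$. On torsors under $\langle F\rangle$ we therefore have
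\[
 q_M(t)=\sum_{J\subseteq F}(M_J\otimes k_0)\prod_{s\in J}\langle t_s\rangle .
\]
Substituting $\langle t_s\rangle=1-[t_s]$ gives $c_F(q_M)=(-1)^{|F|}\,M_F\otimes k_0$. Orthogonality of characters gives $m_F(\chi)=(-1)^{|F|}\rank M_F$.

The form $M_F\otimes k_0$ has a diagonalization whose entries $b$ are positive rationals or elements of $\mathbb F_p^\times$. Each $b$ is a sum of four squares, so $4\langle b\rangle=4$ in $W(k_0)$. Hence $(1-\langle b\rangle)^3=4(1-\langle b\rangle)=0$, and $M_F\otimes k_0$ differs from its rank by a nilpotent.

(b) The number $m_{F_\tau}(\chi)$ is $2^{-d(\tau)}\chi(\tau)$ plus a fixed linear combination of values of $\chi$ on involutions of lower degree. So the integer matrix $(m_{F_\tau}(\chi_\sigma))$ has determinant $\pm1$. By (a), the determinant of $(c_\tau(q_{x_\sigma}))$ is $\pm1$ plus a nilpotent. Now apply Corollary \ref{cor:basis}.
\end{proof}

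For an involution $u$, let $L_u$ be its $(-1)$-eigenlattice in $L$. This is an orthogonal summand of rank $d(u)$, and $gL_u=L_{gug^{-1}}$. For a class $\sigma\in\Sigma$ of degree $d$, the external orthogonal sums $\bigoplus_{u\in\sigma}\Lambda^iL_u$ are thus $G$-lattices. Define
\[
 x_\sigma=\sum_{i=0}^{d}(-1)^i\bigoplus_{u\in\sigma}\Lambda^iL_u,
 \qquad w_\sigma=q_{x_\sigma}.
\]

\begin{theorem}\label{thm:main}
Let $G$ be a Weyl group whose order is not divisible by $\operatorname{char}(k_0)$.
\begin{enumerate}[(a)]
\item The $w_\sigma$, for $\sigma\in\Sigma$, form a $W(k_0)$-basis of $\Inv_{k_0}(G,W)$.
\item Each $w_\sigma$ takes values in $I^{d(\sigma)}$, and the invariants $h_\sigma=e_{d(\sigma)}\circ w_\sigma$ form an $H(k_0)$-basis of $\Inv_{k_0}(G,H)$.
\item Every element of $\Inv_{k_0}(G,H^n)$ has a lift in $\Inv_{k_0}(G,I^n)$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) contain \cite[Theorem 4.2]{Bla24}, and (c) is \cite[Proposition 4.1]{Bla24}.

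\begin{proof}
(a) Write $d=d(\sigma)$. The character of $x_\sigma$ is
\[
 \chi_\sigma(g)=\sum_{u\in\sigma,\ gu=ug}\det(1-g\mid V_u^-).
\]
When $g$ is an involution, the term indexed by $u$ is $2^d$ if $V_u^-\subseteq V_g^-$ and is $0$ otherwise. If $d(g)\le d$, this inclusion means that $u=g$. Therefore
\begin{equation}\label{eq:triangular}
 \chi_\sigma(\tau)=2^d\,\delta_{\sigma\tau}\qquad\text{whenever } d(\tau)\le d.
\end{equation}
So $(\chi_\sigma(\tau))$ is triangular with diagonal entries $2^{d(\sigma)}$, and Proposition \ref{prop:test}(b) applies.

(b) For a form $\varphi=\langle b_1,\dots,b_d\rangle$ we have $\sum_i(-1)^i\Lambda^i\varphi=\pf{b_1,\dots,b_d}$. By \eqref{eq:transfer}, $w_\sigma(T)$ is thus a sum of transfers of $d$-fold Pfister forms. This is the formula in the introduction, and (F5) gives $w_\sigma(T)\in I^d(k)$.

If $d(\tau)>d$, then $c_\tau(h_\sigma)=0$ because $h_\sigma$ has degree $d$. Suppose that $d(\tau)=d$. Evaluate \eqref{eq:expand}, with $F=F_\tau$, at independent variables $t_s$, and take the $d$ successive residues at $t_s=0$. This extracts the coefficient $c_\tau$ up to sign. Since residues commute with the maps $e_n$,
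\[
 c_\tau(h_\sigma)=e_0\big(c_\tau(w_\sigma)\big)=m_{F_\tau}(\chi_\sigma)\bmod 2=\delta_{\sigma\tau},
\]
by Proposition \ref{prop:test}(a) and \eqref{eq:triangular}. The matrix $(c_\tau(h_\sigma))$ is therefore unitriangular, and Corollary \ref{cor:basis} applies.

(c) By (b), an invariant of degree $n$ is a sum $\sum_{d(\sigma)\le n}\beta_\sigma h_\sigma$ with $\beta_\sigma\in H^{n-d(\sigma)}(k_0)$. By (F4), each $\beta_\sigma$ is the image of some $b_\sigma\in I^{n-d(\sigma)}(k_0)$. Then $\sum b_\sigma w_\sigma$ is a lift.
\end{proof}

\begin{remark}\label{rem:bounded}
The approximation in \cite{Bla24} terminates by Lemma 3.5 of that paper, which asserts that the normalized cohomological invariants of $G$ vanish in large degrees. This holds when $k_0$ has finite $2$-cohomological dimension, but not in general. Over $\QQ$ or $\RR$, the invariant $t\mapsto(-1)^{n-1}\cdot(t)$ of $\ZZ/2\ZZ$ is normalized and nonzero for every $n\ge1$. Theorem \ref{thm:main} and the results below show that the main theorems of \cite{Bla24} nevertheless hold as stated.
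\end{remark}

\section{Generation by trace forms}\label{sec:trace}

Each result of this section is an application of Proposition \ref{prop:test}(b).

\subsection{Arbitrary Weyl groups}

Writing characters of Weyl groups in terms of permutation characters is a classical topic; see \cite{Kle84}. For the $\chi_\sigma$ it can be done uniformly, by the standard device of an equivariant Euler characteristic.

\begin{theorem}\label{thm:trace}
Let $G$ be a Weyl group whose order is not divisible by $\operatorname{char}(k_0)$. Then $\Inv_{k_0}(G,W)$ has a basis consisting of differences of trace forms of finite $G$-sets.
\end{theorem}

\begin{proof}
Let $Q\subset V$ be the root lattice over $\ZZ$. For $\sigma\in\Sigma$, the group $G$ acts on the disjoint union of tori
\[
 \Theta_\sigma=\coprod_{u\in\sigma}(V_u^-\otimes\RR)/(Q\cap V_u^-),
\]
and $H_i(\Theta_\sigma,\QQ)=\bigoplus_{u\in\sigma}\Lambda^iV_u^-$. A compact smooth manifold with a smooth action of a finite group has an invariant triangulation \cite{Ill78}. After barycentric subdivision, the vertices of each simplex are ordered in a way that $G$ respects. The $i$th chain group is then the permutation representation on the set $\Omega_{\sigma,i}$ of $i$-simplices.

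By the Hopf trace formula, $\sum_i(-1)^iR[\Omega_{\sigma,i}]$ has character $\chi_\sigma$. By \eqref{eq:triangular} and Proposition \ref{prop:test}(b), the invariants $\sum_i(-1)^iq_{\Omega_{\sigma,i}}$ form a basis.
\end{proof}

The next two subsections recover the specific generators of \cite[Theorems 5.2, 5.4 and 5.6]{Bla24}.

\subsection{Type \texorpdfstring{$G_2$}{G2}}

Let $q_2$ and $q_3$ be the trace forms of the natural actions of $\Weyl(G_2)\cong S_2\times S_3$ on two and on three points.

\begin{theorem}\label{thm:G2}
Over any field $k_0$ of characteristic other than $2$, the invariants $1$, $q_2$, $q_3$, $q_2q_3$ form a basis of $\Inv_{k_0}(\Weyl(G_2),W)$.
\end{theorem}

\begin{proof}
Regard $S_2\times S_3$ as a Weyl group acting on $L=R^5$ by permutations. Its classes of involutions have degrees $0,1,1,2$. The character matrix of the four invariants is
$\left(\begin{smallmatrix}1&1\\2&0\end{smallmatrix}\right)\otimes\left(\begin{smallmatrix}1&1\\3&1\end{smallmatrix}\right)$,
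whose determinant is $2^4$, as required.

It remains to see that Proposition \ref{prop:test} is valid here in characteristic $3$. We used the invertibility of $|G|$ only to construct $L$, to prove \eqref{eq:fixed}, and to show that $V_k/N$ is a linear representation. For a group generated by transpositions, acting on its permutation lattice, all three statements hold in any odd characteristic. The first two are clear. For the third, the group is a product of symmetric groups and $N$ is the product of some of the factors, so we can use elementary symmetric polynomials. All groups that occur in the induction are again generated by transpositions.
\end{proof}

\subsection{Types \texorpdfstring{$B_n$, $C_n$ and $D_n$}{Bn, Cn and Dn}}

The group $\Weyl(B_n)=\Weyl(C_n)$ of signed permutations acts on $\Omega=\{1,\dots,n\}$ and on $\Omega'=\{\pm1,\dots,\pm n\}$. Its subgroup $\Weyl(D_n)$, for $n\ge2$, also acts on the set $\Omega''\cong\Weyl(D_n)/S_n$ of vectors in $\{\pm1\}^n$ with an even number of minus signs. The trace forms of these three sets are called $a_{K/k}$, $a_{L/k}$ and $r$ in \cite{Bla24}.

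\begin{theorem}\label{thm:BD}
Let $G$ be $\Weyl(B_n)$ or $\Weyl(D_n)$, with $|G|$ not divisible by $\operatorname{char}(k_0)$. The $W(k_0)$-algebra $\Inv_{k_0}(G,W)$ is generated by the exterior powers of the trace forms of $\Omega$ and $\Omega'$, together with $q_{\Omega''}$ when $G=\Weyl(D_n)$ and $n$ is even.
\end{theorem}

\begin{proof}
Say that an involution has type $(m,\ell)$ if it has $m$ two-cycles on $\Omega$ and negates $\ell$ of the remaining coordinates. Its degree is $m+\ell$, and it has $2m+\ell$ two-cycles on $\Omega'$.

For a $G$-lattice $M$ of rank $r$, put
\[
 P_M(z)=\sum_{i=0}^r(-z)^i(1+z)^{r-i}\Lambda^iM.
\]
This polynomial has constant term $1$. Its character at an involution $u$ is $\det(1+z-zu)=(1+2z)^\mu$, where $\mu$ is the multiplicity of the eigenvalue $-1$ on $M$. Let $x_{ij}$ be the coefficient of $y^iz^j$ in the power series
\[
 P_{R[\Omega]}(y)\,P_{R[\Omega']}(z)\,P_{R[\Omega]}(z)^{-2}.
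\]
Then $q_{x_{ij}}$ lies in the algebra generated by the exterior powers in the statement. On type $(m,\ell)$ the series has character $(1+2y)^m(1+2z)^\ell$, so $x_{ij}$ has character $2^{i+j}\binom mi\binom\ell j$.

The classes of involutions in $\Weyl(B_n)$ correspond to the types with $2m+\ell\le n$. Letting $(i,j)$ run over the same pairs gives a triangular character matrix with diagonal entries $2^{m+\ell}$. So these $q_{x_{ij}}$ form a basis.

The types that occur in $\Weyl(D_n)$ are those with $\ell$ even, and we keep the $x_{ij}$ with $j$ even. An involution with $2m<n$ commutes with the sign change of some coordinate, so its type is a single class of $\Weyl(D_n)$. This settles the case of odd $n$.

For even $n$, the type $(n/2,0)$ consists of at most two classes, represented by $(1\,2)(3\,4)\cdots(n-1\ n)$ and its conjugate by one sign change. These fix $2^{n/2}$ and $0$ points of $\Omega''$, so the two classes are distinct. Add $R[\Omega'']$ to the family, and subtract one of these two columns of the character matrix from the other. The resulting column has a single nonzero entry $\pm2^{n/2}$, in the new row. Expanding along it leaves the triangular matrix of the $x_{ij}$, so the determinant is $\pm\prod_\tau2^{d(\tau)}$.
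\end{proof}

\begin{thebibliography}{EKM08}

\bibitem[Ara75]{Ara75}
J.~K. Arason, \emph{Cohomologische Invarianten quadratischer Formen}, J. Algebra \textbf{36} (1975), 448--491.

\bibitem[BS21]{BS21}
E.~Bayer-Fluckiger and J.-P. Serre, \emph{Lines on cubic surfaces, Witt invariants and Stiefel--Whitney classes}, Indag. Math. \textbf{32} (2021); arXiv:1909.05312.

\bibitem[Bla24]{Bla24}
T.~L. Blanks, \emph{Witt invariants of Weyl groups}, J. Algebra \textbf{660} (2024), 588ff.

\bibitem[Bou68]{Bou68}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[Duc11]{Duc11}
J.~Ducoat, \emph{Cohomological invariants of finite Coxeter groups}, arXiv:1112.6283.

\bibitem[EKM08]{EKM08}
R.~Elman, N.~Karpenko, and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Colloquium Publications, vol.~56, Amer. Math. Soc., 2008.

\bibitem[GH22]{GH22}
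S.~Gille and C.~Hirsch, \emph{On the splitting principle for cohomological invariants of reflection groups}, Transform. Groups \textbf{27} (2022), 1261--1285.

\bibitem[GSS12]{GSS12}
C.~Giusti, P.~Salvatore, and D.~Sinha, \emph{The mod-2 cohomology rings of symmetric groups}, J. Topol. \textbf{5} (2012), 169--198.

\bibitem[Hir20]{Hir20}
C.~Hirsch, \emph{On the decomposability of mod 2 cohomological invariants of Weyl groups}, Comment. Math. Helv. \textbf{95} (2020), 765--809.

\bibitem[Ill78]{Ill78}
S.~Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978), 199--220.

\bibitem[Kle84]{Kle84}
D.~Kletzing, \emph{Structure and representations of Q-groups}, Lecture Notes in Math., vol.~1084, Springer, 1984.

\bibitem[Mil70]{Mil70}
J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. \textbf{9} (1970), 318--344.

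\bibitem[OVV07]{OVV07}
D.~Orlov, A.~Vishik, and V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. (2) \textbf{165} (2007), 1--13.

\bibitem[Ser03]{Ser03}
J.-P. Serre, \emph{Cohomological invariants, Witt invariants, and trace forms} (notes by S.~Garibaldi), Cohomological invariants in Galois cohomology, Univ. Lecture Ser., vol.~28, Amer. Math. Soc., 2003, pp.~1--100.

\bibitem[Ser18]{Ser18}
J.-P. Serre, \emph{Cohomological invariants mod 2 of Weyl groups}, Oberwolfach Rep. \textbf{21} (2018), 1284--1286; arXiv:1805.07172.

\bibitem[Ser22]{Ser22}
J.-P. Serre, \emph{Groupes de Coxeter finis: involutions et cubes}, Enseign. Math. \textbf{68} (2022); arXiv:2012.03689.

\bibitem[Voe03]{Voe03}
V.~Voevodsky, \emph{Motivic cohomology with $\mathbb Z/2$-coefficients}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 59--104.

\end{thebibliography}

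\end{document}
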